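\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}
\numberwithin{equation}{section}
\title[Rigidity of small spherical caps]{A short proof of scalar curvature rigidity\\for small spherical caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Zhang and Zhao proved that a sufficiently small round cap is the only
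compact connected oriented fill-in of its boundary whose scalar
curvature and boundary mean curvature are no smaller than its own.
We give a short proof, for all $n\ge3$ and without a spin assumption.
After attaching a round collar, we apply the Shi--Tam inequality to
$n$ minimal graphs with Dirichlet data and integrate one pointwise
inequality.
\end{abstract}
\maketitle

\section{Introduction}

A geodesic ball of radius $r$ in the unit sphere $\Sph^n$ has scalar
curvature $n(n-1)$, and its boundary is a round sphere of mean
curvature $(n-1)\cot r$. Suppose that a compact Riemannian manifold has
the same boundary metric and that neither of the two curvatures is
smaller. The rigidity problem for caps is to decide whether this
manifold must be the ball.

For metrics on the hemisphere this was Min-Oo's conjecture. It holds in
the round conformal class by Hang--Wang \cite{HW}, but
Brendle--Marques--Neves \cite{BMN} found counterexamples for all
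$n\ge3$. Brendle--Marques \cite{BM} showed that caps with
$\cos r\ge2/\sqrt{n+3}$ are rigid under small perturbations, and
Gong--Wei \cite{GW} extended this to every $r<\pi/2$. It was
conjectured that for small $r$ no closeness assumption is needed; see
Gromov \cite[\S3.12.2]{Gromov}.

Zhang--Zhao \cite{ZZ} proved this conjecture for all oriented fill-ins.
They pass to an asymptotically flat manifold, invoke the estimates of
Wang--Zhang \cite{WZ} for entire minimal graphs, and construct a chart
on the complement of a set of small capacity. Mondal--Yau \cite{MY}
then treated spin fill-ins by the Dirac operator. They obtain the
explicit range $r\le1/\sqrt{200n}$, as well as a sharp bound for the
total mean curvature. We know of no proof other than \cite{ZZ} that
covers nonspin fill-ins. The purpose of this paper is to give a simpler
one. Its only input from the theory of mass is the Shi--Tam theorem,
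and it does not depend on the results of \cite{ZZ,WZ,MY}.

\subsection{Main result}

Let $\sigma$ be the metric of the unit sphere $\Sph^{n-1}$. Mean
curvatures are sums of principal curvatures for the outward normal, so
that $H=n-1$ on the boundary of the Euclidean unit ball.

\begin{theorem}[Zhang--Zhao]\label{thm:main}
Let $n\ge3$. There exists $C_*(n)\in(0,n(n-1))$ for which the following
is true whenever $0<C\le C_*(n)$. Suppose that $(M^n,g)$ is smooth,
compact, connected, and oriented, that $\Sigma=\partial M$, and that
\[
 g_\Sigma=\sigma,\qquad R_g\ge C,\qquad
 H_g\ge(n-1)\sqrt{1-\frac{C}{n(n-1)}}.
\]
Then $(M,g)$ is isometric to the round cap, smaller than a hemisphere,
that has scalar curvature $C$ and unit round boundary.
\end{theorem}

\begin{remark}
We do not compute $C_*(n)$. A numerical value is stated in \cite{ZZ},
with the estimates omitted.
\end{remark}

\begin{corollary}
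There exists $r_*(n)>0$ such that, for $0<r\le r_*(n)$, the geodesic
ball of radius $r$ in $\Sph^n$ is the only compact connected oriented
fill-in of $(\Sph^{n-1},\sin^2r\,\sigma)$ with $R\ge n(n-1)$ and
$H\ge(n-1)\cot r$.
\end{corollary}

\begin{proof}
Divide the metric by $\sin^2r$ and take $C=n(n-1)\sin^2r$.
\end{proof}

\subsection{Proof strategy}

Let $b>0$ be small. Give the unit ball of $\R^n$ a round metric of
curvature $\kappa\approx4b$, and replace the concentric ball of radius
$b$ by a rescaled copy of $M$. Suppose that $M$ is not a cap. Smoothing
and a conformal change then give a manifold $(N,h)$ with $R_h\ge0$,
unit round boundary $S$, and positive Brown--York integral
$m=\int_S(n-1-H_h)\,d\sigma$. Write the metric before the conformal
change as $e^{2w}h$, and put
\begin{equation}\label{eq:L}
 \mathcal L_h(\Psi,w):=\Psi\bigl[(n-2)|dw|_h^2+n\kappa e^{2w}\bigr]
                       -2\langle d\Psi,dw\rangle_h.
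\end{equation}
We construct a weight $\Psi$ such that
\begin{equation}\label{eq:strategy}
 4b|S|-Kbm\le\int_N\mathcal L_h(\Psi,w)\,dV_h
          \le4b|S|-\frac{2m}{n-1}+2bm,
\end{equation}
with $K=K(n)$. For small $b$ this contradicts $m>0$.

The upper bound is the equation for $w$ tested with $\Psi$. For the
lower bound, extend the coordinate functions of $S$ to minimal graphs
$y_1,\dots,y_n$ over $N$. Each graph has the boundary metric of an
ellipsoid. Because $M$ is far from $S$, the graphs are nearly planar
near $S$, and the Shi--Tam inequality applies to them after a conformal
change. It shows that $h$ is flat in the local coordinates $y$, up to an
$H^1$ error of order $\sqrt m$, on a suitable open set. On this set we
bound the integrand in \eqref{eq:strategy} from below by a divergence
minus a quadratic error. Elsewhere the integrand is nonnegative.

Two features make the proof short. First, $y$ is the identity on $S$
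by construction, so the boundary never has to be located or moved.
Second, the comparison is pointwise, so $y$ need not be injective and
no comparison equation is solved. Thus we need no asymptotic analysis,
capacity estimates, or extension of charts, and no harmonic weight
appears.

The plan of cancelling the first variation with the adjoint of the
linearized scalar curvature, and absorbing the remainder into the mass,
is due to Zhang--Zhao \cite{ZZ}. The use of minimal graphs and their
conformal factors to bound Hessians by a mass is due to Wang--Zhang
\cite{WZ}, building on Schoen--Yau \cite{SY}. The boundary calculation
for the Dirichlet problem comes from Wang--Yau's work on quasi-local
energy \cite{WY}. Our weight is derived from the static potential of
the sphere, as in \cite{BM}. Mondal--Yau \cite{MY} also test the
conformal equation with such a weight and absorb the error into a
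Brown--York integral, with a spinorial substitute for $|y|^2$.

\subsection{Notation and organization}

Set $a:=4(n-1)/(n-2)$ and $L_g:=-a\Delta_g+R_g$. For
$\tilde g=u^{4/(n-2)}g$ we have
\begin{equation}\label{eq:conformal}
 R_{\tilde g}=u^{-\frac{n+2}{n-2}}L_gu,\qquad
 H_{\tilde g}\,dA_{\tilde g}
   =\Bigl(H_gu^2+\frac a2u\,\partial_\nu u\Bigr)dA_g.
\end{equation}
We write $B_r$ for the closed Euclidean ball of radius $r$ about the
origin and $S:=\partial B_1$. The operators $D$, $\Div$, and $\Delta$
without a subscript are Euclidean. The letter $K$, and the constants
implicit in $O(\cdot)$, depend only on $n$. The phrase ``for small
$b$'' always refers to a threshold depending only on $n$.

Section~\ref{sec:inputs} states the results that we quote.
Section~\ref{sec:collar} constructs $(N,h)$, and
Section~\ref{sec:coordinates} constructs $y$.
Section~\ref{sec:weighted} proves \eqref{eq:strategy}.
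Section~\ref{sec:equality} identifies the fill-in.

\section{Analytic inputs}\label{sec:inputs}

\subsection{The Brown--York inequality}

\begin{theorem}[Shi--Tam]\label{thm:ST}
Let $(P^n,k)$, $n\ge3$, be compact, connected, and oriented, with
$R_k\ge0$ and $H_k>0$. Suppose that $\partial P$ is isometric to the
boundary of a smooth strictly convex body $P_0\subset\R^n$. Then
\[
 \int_{\partial P}H_k\,dA_k\le\int_{\partial P_0}H_\delta\,dA_\delta,
\]
and equality implies that $(P,k)$ is isometric to $P_0$.
\end{theorem}

This is \cite[Theorem~4.1]{ShiTam} for spin manifolds and
\cite[Proposition~1]{EMW} for $n\le7$. When the boundary is connected,
as here, the proof in \cite[Sections~3--4]{EMW} uses the bound on $n$
only to apply the positive mass inequality to the smooth approximating
metrics of Miao \cite{Miao}. That inequality says that a complete
asymptotically flat manifold with nonnegative integrable scalar
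curvature has nonnegative mass. It holds in all dimensions by
Brendle--Wang \cite{BW} and Khuri--Wang--Wang \cite[Theorem~1.1]{KWW}.
Below, $P_0$ is a ball or an ellipsoid.

\subsection{Minimal graphs}

The minimal graph equation of a metric $k$ is
\begin{equation}\label{eq:mse}
 \Div_k\frac{\nabla f}{W}=0,\qquad W:=\sqrt{1+|df|_k^2}.
\end{equation}
We use two standard facts. On a compact connected manifold with
nonempty, strictly mean convex boundary, \eqref{eq:mse} has a smooth
solution for any smooth Dirichlet data \cite{Spruck,ARS}. On a unit
coordinate ball whose metric is $C^2$ close to $\delta$, the gradient of
a solution at the center is bounded in terms of $n$ and its oscillation
\cite[Theorem~1.1]{Spruck}.

\subsection{Smoothing a corner}

\begin{theorem}[Brendle--Marques--Neves]\label{thm:BMN}
Let $k,\tilde k$ be smooth metrics on a compact manifold $P$ that agree
at the points of $\partial P$ and satisfy $H_k>H_{\tilde k}$. Given
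$\varepsilon>0$ and a neighborhood of $\partial P$, there is a smooth
metric $k'$ that equals $k$ outside this neighborhood, equals
$\tilde k$ near $\partial P$, and satisfies
\[
 R_{k'}\ge\min\{R_k,R_{\tilde k}\}-\varepsilon,\qquad
 |k'-k|_k\le\varepsilon.
\]
\end{theorem}

This is \cite[Theorem~5]{BMN}. The last bound is read off from the
formula defining the metric in \cite[Section~3]{BMN}.

\section{A round collar and two conformal changes}\label{sec:collar}

\subsection{The conformal change on the fill-in}

For $0<b\le1/4$ define
\[
 z:=1-b,\qquad p:=z+b|x|^2,\qquad \kappa:=4bz,\qquad
 \Lambda:=n(n-1)\kappa.
\]
The metric $g_0:=p^{-2}\delta$ has sectional curvature $\kappa$, and
$B_1$ lies in an open hemisphere. The function $u_0:=p^{(n-2)/2}$
satisfies $u_0^{4/(n-2)}g_0=\delta$, and hence
$-a\Delta_{g_0}u_0+\Lambda u_0=0$.

When the cap $(B_b,g_0)$ is rescaled to have unit round boundary, its
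scalar curvature becomes $C(b):=\Lambda b^2/(z+b^3)^2$. This is
continuous, lies in $(0,n(n-1))$, and tends to zero with $b$. After
rescaling $g$, it is therefore enough to prove that, for small $b$, the
conditions
\begin{equation}\label{eq:hyp}
 (\Sigma,g_\Sigma)=(\partial B_b,g_0),\qquad
 R_g\ge\Lambda,\qquad H_g\ge H_{g_0}
\end{equation}
force $(M,g)$ to be isometric to $(B_b,g_0)$. We assume \eqref{eq:hyp}
from now on.

Solve $-a\Delta_gu_M+\Lambda u_M=0$ on $M$ with the constant boundary
value $u_M=u_0|_{\partial B_b}$, and set
\[
 h_M:=u_M^{4/(n-2)}g,\qquad
 \mu:=\frac a2\int_\Sigma u_0(\partial_\nu u_0-\partial_\nu u_M)\,dA_g.
\]
The two derivatives are taken along the outward unit normals of
$(B_b,g_0)$ and $(M,g)$, respectively.

\begin{lemma}\label{lem:mu}
We have $\mu\ge0$. If $\mu=0$, then $(M,h_M)$ is isometric to
$(B_b,\delta)$.
\end{lemma}

\begin{proof}
By the maximum principle, $u_M>0$ and $\partial_\nu u_M\ge0$. Hence
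$h_M$ has nonnegative scalar curvature, positive mean curvature, and
the boundary metric of $(B_b,\delta)$. Applying \eqref{eq:conformal} to
$u_0$ and to $u_M$ gives
\[
 \int_\Sigma\Bigl(\frac{n-1}b-H_{h_M}\Bigr)dA_{h_M}
 =\mu-\int_\Sigma(H_g-H_{g_0})u_0^2\,dA_g\le\mu.
\]
Both assertions follow from Theorem~\ref{thm:ST}.
\end{proof}

\subsection{The conformal change on the enlarged fill-in}

Attach the annulus $\mathcal A:=\{b\le|x|\le1\}$, with metric $g_0$, to
$M$ by Gaussian collar coordinates. The result $N:=M\cup_\Sigma\mathcal A$
is compact, connected, and oriented, and $\partial N=S$. The next lemma
transfers a positive $\mu$ from $\Sigma$ to $S$.

\begin{lemma}\label{lem:reduction}
Suppose that $\mu>0$. Then $N$ has a smooth metric $h$ with $R_h\ge0$
and $H_h>0$, and smooth functions $w,E\ge0$, with the following
properties.
\begin{enumerate}
\item[(i)] On $\mathcal A$ we have $h=U^{4/(n-2)}\delta$, where
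$\Delta U=0$, $U|_S=1$, and $|U-1|\le K(b/|x|)^{n-2}$.
\item[(ii)] The number $m:=\int_S(n-1-H_h)\,d\sigma$ is positive, and
$\int_S(n-1-H_h)^2\,d\sigma\le Km$.
\item[(iii)] The function $w$ vanishes on $S$, and
\begin{gather}
 -2\Delta_hw=(n-2)|dw|_h^2+n\kappa e^{2w}-E,\qquad
 \int_NE\,dV_h\le bm,\label{eq:w}\\
 -2\int_S\partial_\nu w\,d\sigma=4b|S|-\frac{2m}{n-1}.\label{eq:wflux}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<\varepsilon<\Lambda$. There is a smooth metric $g'$ on $N$ that is
uniformly $\varepsilon$-close to the glued metric, equals $g_0$ on
$\mathcal A$, is round near $\mathcal A$, and has
$R_{g'}\ge\Lambda-\varepsilon$. Indeed, a $C^2$-small conformal change of
$g$, with factor one on $\Sigma$, makes the mean curvature inequality
strict. Then apply Theorem~\ref{thm:BMN} in a thin collar of $\Sigma$,
with $\tilde k$ equal there to the round continuation of $g_0$. Choose a
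smooth function $\lambda$ with
\[
 \lambda=\Lambda\ \text{on }\mathcal A,\qquad
 \Lambda-\varepsilon\le\lambda\le\min\{\Lambda,R_{g'}\}\ \text{on }N.
\]
Let $u$ solve $-a\Delta_{g'}u+\lambda u=0$ with $u|_S=1$. Then
$0<u\le1$ and $\partial_\nu u\ge0$. Define $h$ and $w\ge0$ by
\[
 h:=u^{4/(n-2)}g'=e^{-2w}g'.
\]
By \eqref{eq:conformal}, $R_h=e^{2w}(R_{g'}-\lambda)\ge0$ and $H_h>0$.
On $\mathcal A$ the metric $h$ is scalar flat, so $U:=u/u_0$ is
harmonic. Since $0<U\le K$, the maximum principle gives (i).

Consider the quadratic form
$\mathcal B(\phi):=\int_N(a|d\phi|^2+\lambda\phi^2)\,dV_{g'}$, and put
$\mathcal B_0:=a\int_S\partial_\nu u_0\,d\sigma$. Integration by parts
and \eqref{eq:conformal} give
$\mathcal B(u)=a\int_S\partial_\nu u\,d\sigma=\mathcal B_0-2m$. Let $u_*$
be the Lipschitz function equal to $u_M$ on $M$ and to $u_0$ on
$\mathcal A$. Integration by parts on these two pieces shows that
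$\mathcal B(u_*)\to\mathcal B_0-2\mu$ as $\varepsilon\to0$. Fix
$\varepsilon$ so small that
\[
 \mathcal B(u_*)\le\mathcal B_0-\mu,\qquad
 \varepsilon\operatorname{Vol}(N,g')\le b\mu.
\]
Since $u$ is $\mathcal B$-orthogonal to every function vanishing on $S$,
\begin{equation}\label{eq:pythagoras}
 2m\ge\mu+\mathcal B(u_*)-\mathcal B(u)=\mu+\mathcal B(u_*-u).
\end{equation}
Thus $m\ge\mu/2>0$. On $\mathcal A$ we have $u_*-u=u_0(1-U)$. By
\eqref{eq:pythagoras} and the Poincar\'e inequality, the integral of
$(U-1)^2$ over $\{1/2\le|x|\le1\}$ is at most $Km$. The boundary
estimate for harmonic functions gives $\sup_S|\partial_\nu U|^2\le Km$.
This proves (ii), because $H_h=n-1+\frac a2\partial_\nu U$.

Finally,
$e^{2w}R_{g'}=R_h-2(n-1)\Delta_hw-(n-1)(n-2)|dw|_h^2$. This is the
equation in \eqref{eq:w}, with $E:=(\Lambda-\lambda)e^{2w}/(n-1)$.
As $e^{2w}dV_h=u^2dV_{g'}$, we get $\int_NE\,dV_h\le b\mu/(n-1)\le bm$.
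On $S$ we have $H_h+(n-1)\partial_\nu w=H_{g_0}=(n-1)(1-2b)$, which
gives \eqref{eq:wflux}.
\end{proof}

\section{Coordinates with prescribed boundary values}\label{sec:coordinates}

In this section $\mu>0$, and $h$ and $m$ are given by
Lemma~\ref{lem:reduction}. Let $y_i$ solve the minimal graph equation
\eqref{eq:mse} on $(N,h)$ with $y_i=x_i$ on $S$. By the maximum
principle, $y:=(y_1,\dots,y_n)$ maps $N$ into $[-1,1]^n$. Wherever $dy$
is invertible, we use $y$ as local coordinates and write $h=\delta+q$.
On such a set, $D$, $\Div$, norms, and the volume element $dV_\delta$
refer to the flat metric $y^*\delta$. They make sense whether or not
$y$ is injective.

\begin{proposition}\label{prop:coordinates}
For small $b$, there are a relatively open set $\mathcal O\subset N$
containing $S$ on which $dy$ is invertible, a smooth function
$\eta:N\to[0,1]$ with compact support in $\mathcal O$ and $\eta|_S=1$,
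and a continuous function $\rho\ge0$ on $\mathcal O$, such that
\begin{gather}
 |q|\le\tfrac13,\qquad |q|+|Dq|\le K\rho,\qquad
 1-\eta+|D\eta|\le K\min\{\rho,\rho^2\}\quad\text{on }\mathcal O,
 \label{eq:pointwise}\\
 \int_{\mathcal O}(\rho^2+R_h)\,dV_\delta\le Km.\label{eq:energy}
\end{gather}
Along $S$, the tangential part of $q$ vanishes, and the outward unit
normal for the flat metric is the position vector $y$.
\end{proposition}

We first study one graph at a time. Fix $i$, let $f:=y_i$, and put
\[
 \hat h:=h+df^2,\qquad X:=\nabla f/W,\qquad \II:=\Hess_hf/W.
\]
Thus $\hat h$ and $\II$ are the metric and the second fundamental form
of the graph in $N\times\R$, and $\Div_hX=0$.

\subsection{Curvature identities for a graph}

Let $t$ be the $h$-distance to $S$. Near $S$, put $\nu:=-\nabla t$ and
define $\theta$ by $\tanh\theta=\langle X,\nu\rangle_h$. With
$\omega:=(1+|dx_i|_\sigma^2)^{1/2}$, we have on $S$
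\[
 W=\omega\cosh\theta,\qquad \partial_\nu f=\omega\sinh\theta,\qquad
 dA_{\hat h}=\omega\,d\sigma.
\]
The following are special cases of identities of Schoen--Yau \cite{SY}
and Wang--Yau \cite[Theorem~4.1]{WY}, written in dimension $n$.

\begin{lemma}\label{lem:identities}
If $\hat\nu$ is the outward unit normal for $\hat h$, then
\begin{gather}
 R_{\hat h}=R_h+|\II|_{\hat h}^2+2|d\log W|_{\hat h}^2
                  -2\Delta_{\hat h}\log W,\label{eq:SY}\\
 \int_S(H_{\hat h}-\partial_{\hat\nu}\log W)\,dA_{\hat h}
   =\int_S\bigl(H_hW-(n-1)x_i\theta\bigr)\,d\sigma.\label{eq:WY}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mathrm{Ric}^\perp$ be the Ricci curvature of $N\times\R$ in the
direction normal to the graph. The Gauss equation is
$R_{\hat h}=R_h-2\mathrm{Ric}^\perp-|\II|^2$. Vertical translation gives
the Jacobi equation
$W\Delta_{\hat h}W^{-1}=-|\II|^2-\mathrm{Ric}^\perp$. Together they give
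\eqref{eq:SY}.

Since $\hat h^{-1}=h^{-1}-X\otimes X$, the level sets of $t$ have
$\hat h$-unit normal $\hat\nu=\cosh\theta\,\nu-\sinh\theta\,X$. Using
$dV_{\hat h}=W\,dV_h$ and $\Div_hX=0$, we find on $S$
\begin{align*}
 H_{\hat h}-\partial_{\hat\nu}\log W=\Div_h\hat\nu
 &=H_h\cosh\theta+d\theta(\sinh\theta\,\nu-\cosh\theta\,X)\\
 &=\omega^{-1}\bigl(H_hW-\langle dx_i,d\theta\rangle_\sigma\bigr).
\end{align*}
Integrating and using $\Delta_\sigma x_i=-(n-1)x_i$ gives \eqref{eq:WY}.
\end{proof}

By \eqref{eq:SY} and $a>2$, the positive function $W^{-2/a}$ satisfies
$L_{\hat h}W^{-2/a}\ge0$. Consequently the problem
\[
 L_{\hat h}\varphi=0,\qquad \varphi|_S=1
\]
has a unique smooth solution $\varphi=\varphi_i$. The maximum principle,
applied to $W^{2/a}\varphi$, gives
\begin{equation}\label{eq:phibound}
 0<\varphi\le\max_SW^{2/a}.
\end{equation}

\subsection{The graph near the outer boundary}

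To apply Theorem~\ref{thm:ST} to $\varphi^{4/(n-2)}\hat h$, we need its
mean curvature to be positive. The collar was attached for this reason.

\begin{lemma}\label{lem:limit}
As $b\to0$, we have $h\to\delta$, $f\to x_i$, and $\varphi\to1$ smoothly
on compact subsets of $B_1\setminus\{0\}$, up to and including $S$. The
convergence is uniform over all fill-ins and all choices made in
Lemma~\ref{lem:reduction}.
\end{lemma}

\begin{proof}
The claim for $h$ follows from Lemma~\ref{lem:reduction}(i). For the
others, it suffices to show that any sequence with $b\to0$ has a
subsequence with the stated limits.

We use the usual boundary barrier. In a collar of $S$ of fixed width,
$\Hess_ht$ is bounded and $\Delta_ht\le0$. If $\beta'\ge1$ and
$\beta''\le0$, then $f_+:=x_i+\beta(t)$ satisfies there
\[
 (1+|df_+|_h^2)\Delta_hf_+-\Hess_hf_+(\nabla f_+,\nabla f_+)
 \le\beta''+K_1(\beta')^2,
\]
with $K_1=K_1(n)$. The right side vanishes for
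$\beta(t)=K_1^{-1}\log(1+K_2^2t)$. For large $K_2=K_2(n)$ we have
$\beta'\ge1$ on $[0,1/K_2]$ and $\beta(1/K_2)\ge2$. Since $|f|\le1$,
comparison with $x_i\pm\beta(t)$ gives $|f-x_i|\le Kt$ for $t\le1/K_2$.

Apply the interior gradient estimate, rescaled near $S$ to balls of
radius comparable to $t$. It bounds $df$ on each compact subset of
$B_1\setminus\{0\}$. The local H\"older and Schauder estimates
\cite[Chapters~6 and~13]{GT} then bound all derivatives. A subsequence
therefore converges to a bounded solution $f_\infty$ of the Euclidean
equation on $B_1\setminus\{0\}$, equal to $x_i$ on $S$. Subtract the
equation for $x_i$ and test with $f_\infty-x_i$ to obtain
\[
 \int_{B_1\setminus B_r}
 \Bigl(\frac{Df_\infty}{\sqrt{1+|Df_\infty|^2}}-\frac{Dx_i}{\sqrt2}\Bigr)
 \cdot D(f_\infty-x_i)\le4|\partial B_r|.
\]
The integrand is positive wherever $Df_\infty\ne Dx_i$. Letting $r\to0$
gives $f_\infty=x_i$.

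Now \eqref{eq:phibound} bounds $\varphi$ uniformly. A further
subsequence converges to a bounded function on $B_1\setminus\{0\}$ that
is harmonic for $\delta+dx_i^2$ and equals one on $S$. The singularity
is removable, so this function is identically one.
\end{proof}

\subsection{The energy of a graph}

\begin{lemma}\label{lem:graph-energy}
Let
$\mathcal E:=\int_N\bigl[(a-2)|d\varphi|_{\hat h}^2
 +(R_h+|\II|_{\hat h}^2)\varphi^2\bigr]dV_{\hat h}$. For small $b$,
\[
 \mathcal E+\int_S(\partial_\nu f-x_i)^2\,d\sigma\le Km.
\]
\end{lemma}

\begin{proof}
The metric $\varphi^{4/(n-2)}\hat h$ is scalar flat and has the same
boundary metric as the solid ellipsoid $(B_1,\delta+dx_i^2)$. By
Lemma~\ref{lem:limit}, its mean curvature is positive for small $b$.
Define $\theta_0$ on $S$ by $\omega\sinh\theta_0=x_i$, so that
$\omega\cosh\theta_0=\sqrt2$. Formula \eqref{eq:WY}, applied to the
graph of $x_i$ over $(B_1,\delta)$, computes the total mean curvature of
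the ellipsoid. Hence Theorem~\ref{thm:ST} gives
\[
 \int_S\Bigl(H_{\hat h}+\frac a2\partial_{\hat\nu}\varphi\Bigr)dA_{\hat h}
 \le(n-1)\int_S(\sqrt2-x_i\theta_0)\,d\sigma.
\]
On the other hand, integration by parts and \eqref{eq:SY} give, with
all norms and measures those of $\hat h$,
\[
 a\int_S\partial_{\hat\nu}\varphi
 =\int_N\bigl(a|d\varphi|^2+R_{\hat h}\varphi^2\bigr)
 =\mathcal E+2\int_N|d\varphi+\varphi\,d\log W|^2
   -2\int_S\partial_{\hat\nu}\log W.
\]
Combining these with \eqref{eq:WY} yields
\[
 \frac12\mathcal E
 +(n-1)\int_S\bigl[W-\sqrt2-x_i(\theta-\theta_0)\bigr]d\sigma
 \le\int_S(n-1-H_h)W\,d\sigma.
\]
The bracket equals
$\omega[\cosh\theta-\cosh\theta_0-(\theta-\theta_0)\sinh\theta_0]$, which
is at least $(\theta-\theta_0)^2/2$. By Lemma~\ref{lem:limit}, $\theta$
is bounded on $S$, so
$|W-\sqrt2|+|\partial_\nu f-x_i|\le K|\theta-\theta_0|$ there.
Lemma~\ref{lem:reduction}(ii) therefore bounds the right side by
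$\sqrt2\,m+K\sqrt m\,\|\theta-\theta_0\|_{L^2(S)}$. Young's inequality
finishes the proof.
\end{proof}

\subsection{Assembling the coordinates}

\begin{proof}[Proof of Proposition~\ref{prop:coordinates}]
Let $G_{ij}:=\langle dy_i,dy_j\rangle_h$, and consider the smooth
vector-valued function
\[
 \xi:=(G-I,\ \varphi_1-1,\ \dots,\ \varphi_n-1).
\]
On $\Omega:=\{|\xi|<1/2\}$ the differential $dy$ is invertible,
$q=G^{-1}-I$, and $\varphi_i\ge1/2$. The flat metric, $h$, and the $n$
graph metrics are uniformly equivalent there, and
$|DG|\le K\sum_i|\Hess_hy_i|$. On $S$ we have $\varphi_i=1$ and
$G-I=\partial_\nu y\otimes\partial_\nu y-x\otimes x$. Thus
Lemma~\ref{lem:graph-energy} gives
\begin{equation}\label{eq:xi}
 \int_\Omega(|D\xi|^2+R_h)\,dV_\delta+\int_S|\xi|^2\,d\sigma\le Km.
\end{equation}
The map $y$ is the identity on $S$, and by Lemma~\ref{lem:limit} it is
$C^1$ close to the identity nearby. Since $h$ induces $\sigma$ on $S$,
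the last assertion of the proposition follows. We may also assume that
$|\xi|<1/8$ on $S$.

The Lipschitz function $F:=\min\{|\xi|,(1-3|\xi|)_+\}$ has compact
support in $\Omega$ and equals $|\xi|$ on $\mathcal O:=\{|\xi|<1/4\}$.
The divergence theorem for the field $F^2y$ reads
\[
 n\int_\Omega F^2\,dV_\delta
 =\int_SF^2\,d\sigma-2\int_\Omega F\,y\cdot DF\,dV_\delta.
\]
Since $|y|\le\sqrt n$, Young's inequality and \eqref{eq:xi} give
$\int_{\mathcal O}|\xi|^2\,dV_\delta\le Km$. So \eqref{eq:energy} holds
for $\rho:=|\xi|+|D\xi|$. Finally, let $\eta$ be a fixed smooth cutoff
function of $|\xi|$, equal to one for $|\xi|\le1/8$ and to zero for
$|\xi|\ge1/5$. Then $1-\eta+|D\eta|\le K|\xi|\rho$, and
\eqref{eq:pointwise} follows.
\end{proof}

\section{The weighted inequality}\label{sec:weighted}

\subsection{The weight on the round model}

On $[-1,1]^n$ define
\[
 w_0:=-\log p,\qquad
 \psi:=c\,(z-b|x|^2)\,p^{1-n},\qquad c:=\frac1{1-2b}.
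\]
Thus $g_0=e^{2w_0}\delta$, and $\psi$ is $ce^{(n-2)w_0}$ times the static
potential $(z-b|x|^2)/p$ of $g_0$. The scalar curvature equation of
$g_0$ is
\begin{equation}\label{eq:w0}
 -2\Delta w_0=(n-2)|Dw_0|^2+n\kappa e^{2w_0}.
\end{equation}
On $S$ we have $w_0=0$, $\partial_\nu w_0=-2b$, and $\psi=1$. Both $w_0$
and $\psi-1$ are $O(b)$ in $C^2$. Recalling \eqref{eq:L}, set
\begin{gather*}
 \mathcal L_0:=\mathcal L_\delta(\psi,w_0),\qquad
 Z:=2(n-2)\psi Dw_0-2D\psi,\\
 T:=\bigl((n-2)\psi Dw_0-2D\psi\bigr)\otimes Dw_0.
\end{gather*}
The tensor $T$ is symmetric because both gradients are radial. The next
lemma computes $\mathcal L$ and its first variations at the model.

\begin{lemma}\label{lem:model}
We have
\begin{gather}
 \mathcal L_0=-2\Div(\psi Dw_0),\qquad
 \Div Z=2n\kappa\psi e^{2w_0},\label{eq:modeldiv}\\
 (n-1)\bigl(\tfrac12\mathcal L_0I-T\bigr)=D^2\psi-(\Delta\psi)I.
 \label{eq:stress}
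\end{gather}
\end{lemma}

\begin{proof}
The first identity is \eqref{eq:w0} multiplied by $\psi$. Write
$\psi=c(2zp^{1-n}-p^{2-n})$ as a function of $p$, and denote its
derivatives by primes. Then
\[
 Z=-2\bigl((n-2)\psi/p+\psi'\bigr)Dp=2c\kappa p^{-n}x,
\]
and taking the divergence gives the second identity.

The powers $p^{1-n}$ and $p^{2-n}$ solve the Euler equation
$p^2\psi''+2(n-1)p\psi'+(n-1)(n-2)\psi=0$. Therefore
$(n-1)T=-\psi''Dp\otimes Dp$ and $D^2\psi=2b\psi'I-(n-1)T$. It follows
that
\[
 D^2\psi-(\Delta\psi)I=(n-1)\bigl[(\tr T-2b\psi')I-T\bigr].
\]
Since $\mathcal L_0=\tr T+n\kappa\psi p^{-2}$, it remains to check that
$\tr T=4b\psi'+n\kappa\psi p^{-2}$. As $|Dp|^2=4b(p-z)$, both sides
equal $4bc\,[(n-2)p^2-(3n-2)zp+2nz^2]\,p^{-n-1}$.
\end{proof}

\subsection{A pointwise comparison}

Continue to assume $\mu>0$. Regard $w_0$, $\psi$, $Z$, $T$, and
$\mathcal L_0$ as functions of the coordinates $y$ on $\mathcal O$, and
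define
\[
 \Psi:=1+\eta(\psi-1).
\]
This is a smooth function on $N$ that equals one on $S$ and outside the
support of $\eta$. For small $b$ it takes values in $[1/2,2]$.

\begin{lemma}\label{lem:comparison}
For small $b$,
\[
 \int_N\mathcal L_h(\Psi,w)\,dV_h\ge4b|S|-Kbm.
\]
\end{lemma}

\begin{proof}
Outside $\mathcal O$ the integrand is nonnegative, since $d\Psi=0$. On
$\mathcal O$ put $J:=\sqrt{\det(I+q)}$ and $v:=w-w_0$. Note that
$v\ge-1$, because $w\ge0$. By \eqref{eq:pointwise},
\begin{equation}\label{eq:Psi}
 |\Psi-\psi|+|D\Psi-D\psi|\le Kb\min\{\rho,\rho^2\}.
\end{equation}

\smallskip\noindent\emph{Replacing $w$ by $w_0$.}
We have exactly
$\mathcal L_h(\Psi,w)=\mathcal L_h(\Psi,w_0)+\ell_1+\ell_2$, where
\begin{align*}
 \ell_1&:=\langle2(n-2)\Psi\,dw_0-2\,d\Psi,dv\rangle_h
          +2n\kappa\Psi e^{2w_0}v,\\
 \ell_2&:=\Psi\bigl[(n-2)|dv|_h^2+n\kappa e^{2w_0}(e^{2v}-1-2v)\bigr].
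\end{align*}
Since $v\ge-1$ and $\kappa\ge3b$, we have
$\ell_2J\ge K^{-1}b(v^2+|Dv|^2)$. By \eqref{eq:pointwise},
\eqref{eq:modeldiv}, and \eqref{eq:Psi}, the three quantities $\ell_1J$,
$\Div(vZ)$, and $\Div(\eta vZ)$ differ by at most $Kb\rho(|v|+|Dv|)$.
Young's inequality now gives
\begin{equation}\label{eq:step1}
 \mathcal L_h(\Psi,w)J\ge\mathcal L_h(\Psi,w_0)J+\Div(\eta vZ)-Kb\rho^2.
\end{equation}

\smallskip\noindent\emph{Expanding in the metric.}
By \eqref{eq:Psi}, replacing $\Psi$ by $\psi$ in
$\mathcal L_h(\Psi,w_0)J$ costs $O(b\rho^2)$. Moreover,
\[
 \mathcal L_h(\psi,w_0)J=\bigl(h^{jk}T_{jk}+n\kappa\psi e^{2w_0}\bigr)J
 =\mathcal L_0+\bigl(\tfrac12\mathcal L_0I-T\bigr):q+O(b|q|^2).
\]
The two main terms are $O(b)$, so multiplying them by $\eta$ also costs
$O(b\rho^2)$. Put $Q:=q-(\tr q)I$. Lemma~\ref{lem:model} and the bound
$|D\eta|\le K\rho^2$ give
\begin{equation}\label{eq:step2}
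 \mathcal L_h(\Psi,w_0)J
 =-2\Div(\eta\psi Dw_0)+\frac{\eta}{n-1}\,Q:D^2\psi+O(b\rho^2).
\end{equation}

\smallskip\noindent\emph{The linear term.}
Let $\Gamma$ denote the Christoffel symbols of $h$ in the coordinates
$y$, and put $\mathcal F^l:=h^{jk}\Gamma^l_{jk}-h^{jl}\Gamma^k_{jk}$.
The coordinate formula for scalar curvature gives
\[
 R_h=\Div\mathcal F+O(|Dq|^2),\qquad \mathcal F=\Div Q+O(|q||Dq|).
\]
Hence the field $Y:=Q\,D\psi-(\psi-1)\mathcal F$ satisfies
$|Y|\le Kb\rho$ and
\[
 \Div Y=Q:D^2\psi-(\psi-1)R_h+O(b\rho^2).
\]
Since $|D\eta|\le K\rho$, we obtain
\begin{equation}\label{eq:step3}
 \eta\,Q:D^2\psi\ge\Div(\eta Y)-Kb(\rho^2+R_h).
\end{equation}

\smallskip\noindent\emph{Integration.}
Together, \eqref{eq:step1}--\eqref{eq:step3} give
\[
 \mathcal L_h(\Psi,w)J
 \ge\Div\Bigl[\eta\Bigl(-2\psi Dw_0+vZ+\frac Y{n-1}\Bigr)\Bigr]
    -Kb(\rho^2+R_h).
\]
The field in brackets has compact support in $\mathcal O$, so only $S$
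contributes to the integral of its divergence. The first summand has
flux $4b|S|$. The second vanishes on $S$, as $v=0$ there. The third has
no normal component: on $S$ we have $\psi=1$, the vector $D\psi$ is a
multiple of $y$, and $Q(y,y)$ is minus the tangential trace of $q$,
which is zero. The lemma follows from \eqref{eq:energy}.
\end{proof}

\subsection{Absorbing the error}

\begin{proposition}\label{prop:vanishing}
For small $b$, every fill-in satisfying \eqref{eq:hyp} has $\mu=0$.
\end{proposition}

\begin{proof}
Otherwise $\mu>0$ by Lemma~\ref{lem:mu}, and the preceding
constructions apply. Multiply \eqref{eq:w} by $\Psi$, integrate by
parts, and use \eqref{eq:wflux}. This gives
\[
 \int_N\mathcal L_h(\Psi,w)\,dV_h
 =-2\int_S\partial_\nu w\,d\sigma+\int_N\Psi E\,dV_h
 \le4b|S|-\frac{2m}{n-1}+2bm.
\]
With Lemma~\ref{lem:comparison} we obtain \eqref{eq:strategy}, and hence
$m\le Kbm$. As $m>0$ and $K$ depends only on $n$, this is impossible for
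small $b$.
\end{proof}

\section{Equality and the identification of the fill-in}\label{sec:equality}

Let $b$ be small. By Proposition~\ref{prop:vanishing} and
Lemma~\ref{lem:mu}, we may identify $(M,h_M)$ with $(B_b,\delta)$. What
remains is rigidity within the conformal class, which goes back to
Hang--Wang \cite{HW}. As in \cite[Section~6]{ZZ}, it follows by testing
with the static potential.

Write $g=e^{2(w_0+v)}\delta$ on $B_b$. The boundary conditions in
\eqref{eq:hyp} say that $v=0$ and $\partial_\nu v\ge0$ on
$\partial B_b$. Subtracting \eqref{eq:w0} from the inequality
$R_g\ge\Lambda$ gives
\[
 -2\Delta v\ge2(n-2)Dw_0\cdot Dv+(n-2)|Dv|^2+n\kappa e^{2w_0}(e^{2v}-1).
\]
Multiply by $\psi>0$ and use the formula for $\Div Z$ in
\eqref{eq:modeldiv} to obtain
\[
 -\Div(2\psi Dv+vZ)
 \ge\psi\bigl[(n-2)|Dv|^2+n\kappa e^{2w_0}(e^{2v}-1-2v)\bigr].
\]
The left side has integral
$-2\int_{\partial B_b}\psi\,\partial_\nu v\le0$, and both terms on the
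right are nonnegative. Hence $Dv=0$, so $v=0$ and $g=g_0$.

If $b_*(n)$ is such that Proposition~\ref{prop:vanishing} holds for
$0<b\le b_*(n)$, then Theorem~\ref{thm:main} follows with
$C_*(n):=C(b_*(n))$. \qed

\end{document}
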